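\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\worst}{\textnormal{worst}}
\newcommand{\avg}{\textnormal{avg}}
\newcommand{\low}{\textnormal{low}}
\allowdisplaybreaks

\begin{document}
\title{Short Proofs of Converses and Gap Results\\ for Coded Caching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Saeedi Bidokhti, and Wigger gave lower bounds that approximate the rate-memory tradeoff of coded caching within a factor of $2.315$ for worst-case demands and $2.507$ for uniformly random demands. A short proof is given of the same bounds and the same factors, for all numbers of receivers and files and all cache sizes. The lower bounds need only the chain rule and subadditivity of entropy. The two factors, originally obtained by numerical optimization, are derived from three tangent lines and can be checked by hand.
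\end{abstract}

\section{Introduction}

In the coded caching problem of Maddah-Ali and Niesen \cite{MN}, a transmitter fills the caches of $K$ receivers before it knows which files they want. Once the demands are revealed, it serves all receivers with one broadcast. The \emph{rate-memory tradeoff} is the smallest broadcast rate possible for a given cache size. The rate is measured either for the \emph{worst} demands \cite{MN} or on \emph{average} over uniform demands \cite{NM}.

The two tradeoffs were first determined within factors of $12$ \cite{MN} and $72$ \cite{NM}. These factors were reduced to $4$ \cite{GR} and $4.7$ \cite{WLG}, and then by Wang, Saeedi Bidokhti, and Wigger \cite{WSW} to $2.315$ and $2.507$. The converses in \cite{WSW} rest on five lemmas, which involve counting demand vectors and Han's inequality. The factors come from numerically maximizing $10^4$ functions of one variable and two functions of two variables. Independently, Yu, Maddah-Ali, and Avestimehr \cite{YMA2} reached the factor $2.00884$ with a different, sharper converse. Their analysis has a two-parameter family of corner points, and it uses an exhaustive search for libraries of up to $81$ files as well as numerically verified inequalities \cite[App.~C]{YMA2}.

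This paper proves the four theorems of \cite{WSW}, including the two factors, by a shorter argument that needs no computer. (The factor $2.00884$ is not reproved.) For the converses, we fix the demands one at a time: greedily in the worst case, and at random in the average case. This removes the counting and Han's inequality. For the gaps, we bound the ratio of the upper to the lower bound by an expression of the form
\[
(\alpha t+\beta)\,\frac{1-e^{-t}}{t},
\]
in which the single variable $t$ absorbs all system parameters. Since $t/(1-e^{-t})$ is convex, one tangent line bounds this expression for all $t$. The numerical work consists of arithmetic with three values of the exponential function and of checking three small cases.

Several ingredients are not new. The telescoping inequality \eqref{eq:seq} is \cite[Lemma~1]{WSW} written in terms of entropies; see also \cite{YMA2,SWY}. Inequality \eqref{eq:cut} is the usual proof of Shearer's inequality, and it was used for caching in \cite{WLG} to obtain the first term of \eqref{eq:lowavg}. The reduction to corner points in Lemma~\ref{lem:corner} follows \cite{WLG,WSW,YMA2}. As in \cite{WSW,YMA2}, the achievable rate is taken from \cite{YMA1}. It is the only result on caching that we quote without proof.

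\section{Detailed Problem Setup}

The library consists of $N$ independent files $W_1,\ldots,W_N$, each uniform on $\{1,\ldots,2^F\}$. Receiver~$k\in\{1,\ldots,K\}$ stores a function $V_k$ of the library that takes at most $2^{FM}$ values, where $0\le M\le N$. These functions do not depend on the demands. For each demand vector $\dd=(d_1,\ldots,d_K)\in\{1,\ldots,N\}^K$, the transmitter sends a function $X_\dd$ of the library that takes at most $2^{FR_\dd}$ values. For every $\dd$ and $k$, the file $W_{d_k}$ must be a function of $(X_\dd,V_k)$.

\begin{definition}
The tradeoff $R^\star_\worst(M)$ is the infimum of all $R$ for which, for every $\epsilon>0$ and all large $F$, some scheme has $\max_\dd R_\dd\le R+\epsilon$. The tradeoff $R^\star_\avg(M)$ is defined likewise, with $N^{-K}\sum_\dd R_\dd$ in place of the maximum.
\end{definition}

Throughout, $x^+:=\max\{x,0\}$, $0^0:=1$, and
\[
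\bar N:=\min\{K,N\},\qquad p:=\frac MN,\qquad q:=1-\frac1N .
\]
For a positive integer $n$, define
\begin{equation}\label{eq:U}
U_n(M):=\sum_{k=1}^{n}(1-p)^k=\frac{1-p}{p}\bigl(1-(1-p)^n\bigr),
\end{equation}
where the second form requires $p>0$. The scheme of \cite{YMA1} gives\footnote{This is the decentralized rate of \cite[Cor.~2]{YMA1}. It is attained with zero error by memory sharing, with weights $\binom Kj p^j(1-p)^{K-j}$ for $j=0,\ldots,K$, among the schemes of \cite[Cor.~1]{YMA1}, which have memory $jN/K$ and rate $\bigl[\binom{K}{j+1}-\binom{K-\bar N}{j+1}\bigr]/\binom Kj$.}
\begin{equation}\label{eq:ach}
R^\star_\avg(M)\le R^\star_\worst(M)\le U_{\bar N}(M),\qquad 0\le M\le N.
\end{equation}

\section{Main Results}

The following theorems are those of \cite{WSW}. They hold for all $K,N\ge1$ and all $M\in[0,N)$.

\subsection{Worst-Case Scenario}

\begin{theorem}\label{thm:cw}
We have $R^\star_\worst(M)\ge R^\low_\worst(M)$, where
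\begin{equation}\label{eq:lowworst}
R^\low_\worst(M):=\max_{\ell\in\{1,\ldots,\bar N\}}\max\Biggl\{\ell-\frac{\ell^2M}{N},\ \ \ell-\sum_{k=1}^{\ell}\frac{kM}{N-k+1}\Biggr\}.
\end{equation}
\end{theorem}
\begin{IEEEproof}See Section~\ref{sec:cw}.\end{IEEEproof}

\begin{theorem}\label{thm:gw}
We have $R^\star_\worst(M)<2.315\,R^\low_\worst(M)$.
\end{theorem}
\begin{IEEEproof}See Section~\ref{sec:gw}.\end{IEEEproof}

\subsection{Average-Case Scenario}

\begin{theorem}\label{thm:ca}
We have $R^\star_\avg(M)\ge R^\low_\avg(M)$, where
\begin{equation}\label{eq:lowavg}
R^\low_\avg(M):=\max_{\ell\in\{1,\ldots,K\}}\max\biggl\{(1-q^\ell)(N-\ell M),\ \ (1-q^\ell)N-\frac{\ell(\ell+1)}{2N}M\biggr\}.
\end{equation}
\end{theorem}
\begin{IEEEproof}See Section~\ref{sec:ca}.\end{IEEEproof}

\begin{theorem}\label{thm:ga}
We have $R^\star_\avg(M)<2.507\,R^\low_\avg(M)$.
\end{theorem}
\begin{IEEEproof}See Section~\ref{sec:ga}.\end{IEEEproof}

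\begin{remark}\label{rem:phi}
In \cite[Ths.~2 and~4]{WSW}, the gaps are first bounded by the suprema of two explicit functions $\phi$ and $\eta$, which are then evaluated numerically. These intermediate bounds also follow from our proof, by the substitution given in the Appendix.
\end{remark}

\section{Proof of Theorems~\ref{thm:cw} and~\ref{thm:ca}}

\subsection{Auxiliary Lemma}

Fix a scheme and measure entropy in units of $F$ bits. Write $V^k:=(V_1,\ldots,V_k)$, $W^j:=(W_1,\ldots,W_j)$, and $W_\cS:=(W_j)_{j\in\cS}$. Since $H(V^k,W_\cS)\le kM+|\cS|$, every $\cS\subseteq\{1,\ldots,N\}$ satisfies
\begin{equation}\label{eq:budget}
\sum_{j\notin\cS}H(W_j\mid V^k,W_\cS)\ \ge\ H(W^N\mid V^k,W_\cS)\ \ge\ N-|\cS|-kM .
\end{equation}
Fix $\ell\in\{1,\ldots,K\}$ and put $c_j:=H(W_j\mid V^\ell,W^{j-1})$. By the chain rule,
\begin{equation}\label{eq:csum}
c_1+\cdots+c_N=H(W^N\mid V^\ell)\ge N-\ell M .
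\end{equation}

\begin{lemma}\label{lem:fixed}
For every demand vector $\dd$, with $\cS_k:=\{d_1,\ldots,d_k\}$ and $\cS_0:=\emptyset$,
\begin{align}
R_\dd&\ge\sum_{j\in\cS_\ell}c_j,\label{eq:cut}\\
R_\dd&\ge\sum_{k=1}^{\ell}H(W_{d_k}\mid V^k,W_{\cS_{k-1}}).\label{eq:seq}
\end{align}
\end{lemma}
\begin{IEEEproof}
The pair $(X_\dd,V^\ell)$ determines $W_{\cS_\ell}$, so $R_\dd\ge H(X_\dd)\ge H(W_{\cS_\ell}\mid V^\ell)$. Expand the last entropy in increasing order of the file indices. The term for file $j$ is at least $c_j$, which proves \eqref{eq:cut}.

Next let $h_k:=H(X_\dd\mid V^k,W_{\cS_k})$. Since $(X_\dd,V_k)$ determines $W_{d_k}$,
\[
h_{k-1}\ge H(X_\dd\mid V^k,W_{\cS_{k-1}})=H(W_{d_k}\mid V^k,W_{\cS_{k-1}})+h_k .
\]
Summing over $k$ proves \eqref{eq:seq}, because $h_0\le R_\dd$ and $h_\ell\ge0$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:cw}}\label{sec:cw}

Let $\ell\le\bar N$. If the first $\ell$ receivers demand the $\ell$ files with the largest $c_j$, then \eqref{eq:csum} and \eqref{eq:cut} give $R_\dd\ge\frac\ell N(N-\ell M)$. This is the first term of \eqref{eq:lowworst}.

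For the second term, choose $d_1,\ldots,d_\ell$ in turn, letting $d_k\notin\cS_{k-1}$ maximize the $k$th summand of \eqref{eq:seq}. There are $N-k+1$ candidates, so by \eqref{eq:budget} this summand is at least $1-kM/(N-k+1)$. \hfill\IEEEQED

\subsection{Proof of Theorem~\ref{thm:ca}}\label{sec:ca}

Average Lemma~\ref{lem:fixed} over a uniform $\dd$. Each file belongs to $\cS_k$ with probability $1-q^k$. Hence \eqref{eq:csum} and \eqref{eq:cut} give $\E[R_\dd]\ge(1-q^\ell)(N-\ell M)$, the first term of \eqref{eq:lowavg}.

Given the earlier demands, $d_k$ is uniform. By \eqref{eq:budget}, the $k$th summand of \eqref{eq:seq} therefore has mean at least
\[
\frac{N-\E|\cS_{k-1}|-kM}{N}=q^{k-1}-\frac{kM}{N}.
\]
Summing over $k\le\ell$ gives the second term. \hfill\IEEEQED

\section{Proof of the Gap-Results in Theorems~\ref{thm:gw} and~\ref{thm:ga}}

\subsection{Auxiliary Lemmas}

Define
\[
L_\worst(M):=\sum_{k=1}^{\bar N}\Bigl(1-\frac{kM}{N-k+1}\Bigr)^{+},\qquad
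L_\avg(M):=\sum_{k=1}^{\bar N}\Bigl(q^{k-1}-\frac{kM}{N}\Bigr)^{+}.
\]
We drop the subscript in statements that apply to both scenarios. For $M<N$, the positive summands form a nonempty initial segment. Their sum is one of the second terms in \eqref{eq:lowworst} or \eqref{eq:lowavg}, so $0<L(M)\le R^\low(M)$.

The function $L$ is piecewise linear. Its corner points in $(0,N)$ are the values $M_\ell$, $1\le\ell<\bar N$, at which summand $\ell+1$ reaches zero:
\[
M_\ell=\frac{N-\ell}{\ell+1}\quad\text{(worst case)},\qquad
M_\ell=\frac{Nq^\ell}{\ell+1}\quad\text{(average case)}.
\]
At $M_\ell$, exactly the first $\ell$ summands are positive. Put $\rho_\ell:=U_N(M_\ell)/L(M_\ell)$.

\begin{lemma}\label{lem:corner}
Let $C:=\max\{2,\rho_1,\ldots,\rho_{\bar N-1}\}$. Then $R^\star(M)\le C\,R^\low(M)$ for all $M\in[0,N)$.
\end{lemma}
\begin{IEEEproof}
By \eqref{eq:ach}, it suffices to show $U_{\bar N}\le CL$ on $[0,N]$. As $U_{\bar N}$ is convex, only the endpoints of the linear pieces of $L$ need to be checked. At $M=N$ both sides vanish. At $M_\ell$, use $U_{\bar N}\le U_N$. At $M=0$ we have $U_{\bar N}=\bar N$ and $L\ge\sum_{k=1}^{\bar N}\bigl(1-\frac{k-1}N\bigr)\ge\bar N/2$.
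\end{IEEEproof}

It remains to bound each $\rho_\ell$. We use three tangent lines.

\begin{lemma}\label{lem:tangent}
Let $g(t):=(1-e^{-t})/t$. For all $t>0$,
\begin{align}
(2.01\,t+1.272)\,g(t)&<2.315,\label{eq:t1}\\
(2.0645\,t+1.659)\,g(t)&<2.507,\label{eq:t2}\\
g(t)&\ge0.98428-0.4017\,t.\label{eq:t3}
\end{align}
\end{lemma}
\begin{IEEEproof}
The function $1/g(t)=\frac t2+\frac t2\coth\frac t2$ is convex, since $(x\coth x)''=2(x\coth x-1)/\sinh^2x\ge0$. With $\omega:=1/(e^{t_0}-1)$, its tangent at $t_0$ is
\[
(1+\omega)(1-t_0\omega)\,t+t_0^2\,\omega(1+\omega).
\]
Take $t_0=2.758$, where $\omega=0.0677127\ldots$, and $t_0=2.27$, where $\omega=0.1152153\ldots$. Rounding the coefficients down gives
\[
1/g(t)\ge0.8683\,t+0.5499,\qquad 1/g(t)\ge0.8235\,t+0.662 .
\]
Multiplying by $2.315$ and by $2.507$, respectively, proves \eqref{eq:t1} and \eqref{eq:t2}.

The function $g(t)=\int_0^1e^{-tx}\,dx$ is convex too. Its tangent at $1/3$ is $6-7e^{-1/3}-(9-12e^{-1/3})\,t$. Since $e^{-1/3}=0.7165313\ldots$, this proves \eqref{eq:t3}.
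\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:gw}}\label{sec:gw}

Fix $1\le\ell<\bar N$ and $M=M_\ell$. With $m:=N-\ell$ and $\lambda:=\ell+\frac12$, we have
\[
p=\frac{m}{N(\ell+1)},\qquad 1-p=\frac{\ell(N+1)}{N(\ell+1)},\qquad
L_\worst(M)=\frac{N+1}{\ell+1}\sum_{i=1}^{\ell}\frac{i}{m+i},
\]
where the summands are indexed by $i=\ell+1-k$. Let $J$ take the value $i\in\{1,\ldots,\ell\}$ with probability $2i/(\ell(\ell+1))$. Then \eqref{eq:U} gives
\begin{equation}\label{eq:rho}
\rho_\ell=\frac{\Gamma}{m}\bigl(1-(1-p)^N\bigr),\qquad\text{where }\ \Gamma:=\frac{2}{\E[1/(m+J)]}.
\end{equation}
By the Cauchy--Schwarz inequality, every weight $w=w(J)$ with nonzero mean satisfies
\begin{equation}\label{eq:cs}
\Gamma\le\frac{2\,\E[w^2(m+J)]}{(\E w)^2}.
\end{equation}
The formulas for $\sum i^2$, $\sum i^3$, and $\sum i^4$ give
\[
\E J=\frac{2\lambda}3,\qquad \E J^2=\frac{\lambda^2}2-\frac18,\qquad \E J^3=\frac{2\lambda^3}5-\frac{7\lambda}{30}.
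\]

\emph{Case 1: $N\le2\ell(\ell+1)$.} Take\footnote{Equality holds in \eqref{eq:cs} for $w=1/(m+J)$. Up to scale, our weight is the linearization of this function at $\E J$ when $m=8\lambda/3$, which is close to where $\rho_\ell$ is largest.} $w=4-J/\lambda$. Then
\[
\E w=\frac{10}3,\qquad \E w^2\le\frac{67}6,\qquad \E[w^2J]=\frac{106\lambda}{15}+\frac{23}{30\lambda},
\]
and \eqref{eq:cs} yields
\[
\Gamma\le2.01\,m+1.272\,\lambda+\frac{0.138}\lambda\le2.01\,m+1.272\Bigl(\lambda+\frac1{9\lambda}\Bigr).
\]
Set $t:=Np/\sqrt{1-p}$. By the assumption on $N$,
\[
\Bigl(\frac mt\Bigr)^2=\ell(\ell+1)\Bigl(1+\frac1N\Bigr)\ge\lambda^2+\frac14\ge\Bigl(\lambda+\frac1{9\lambda}\Bigr)^2 ,
\]
so $\Gamma/m\le2.01+1.272/t$. Moreover $(1-p)^N\ge e^{-t}$, which is the inequality $x\le\sinh x$ with $1-p=e^{-2x}$. Hence \eqref{eq:rho} and \eqref{eq:t1} give
\[
\rho_\ell\le(2.01\,t+1.272)\,g(t)<2.315 .
\]

\emph{Case 2: $N>2\ell(\ell+1)$,} that is, $m\ge2\ell\lambda+1$. Taking $w=1$ gives $\rho_\ell\le2+4\lambda/(3m)$, which is less than $2.31$ if $m\ge4.4\lambda$. This condition holds for $\ell\ge2$, and for $\ell=1$ with $N\ge8$. For $\ell=1$ and $N=5,6,7$, the values of \eqref{eq:rho} are
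\[
\tfrac52\bigl(1-(\tfrac35)^5\bigr)=2.3056,\qquad
\tfrac{12}5\bigl(1-(\tfrac7{12})^6\bigr)=2.3054\ldots,\qquad
\tfrac73\bigl(1-(\tfrac47)^7\bigr)=2.2869\ldots.
\]

Thus $\rho_\ell<2.315$ in all cases, and Lemma~\ref{lem:corner} proves the theorem. \hfill\IEEEQED

\subsection{Proof of Theorem~\ref{thm:ga}}\label{sec:ga}

Fix $1\le\ell<\bar N$ and $M=M_\ell$, and write $y:=q^\ell=e^{-z}$ with $z>0$. Then
\begin{equation}\label{eq:avgcorner}
p=\frac y{\ell+1},\qquad L:=L_\avg(M)=N(1-y)-\frac{\ell y}2 .
\end{equation}
This time set $t:=Np/(1-p)=Ny/(\ell+1-y)$. Since $(1-p)^N=(1+t/N)^{-N}\ge e^{-t}$, we have $\rho_\ell\le Ng(t)/L$. By \eqref{eq:t2} and Lemma~\ref{lem:corner}, it suffices to prove
\begin{equation}\label{eq:goal}
(2.0645\,t+1.659)\,L\ge N .
\end{equation}

We compare $L/N$ and $t$ with their large-$N$ counterparts
\[
\Lambda:=1-y-\frac{zy}2,\qquad s:=\frac yz .
\]
Convexity of $1/x$ gives $z/\ell=\int_{N-1}^Ndx/x\ge1/(N-\frac12)$, that is, $N\ge\ell/z+\frac12$. Convexity of $e^{-x}$ gives $g(z)\le(1+y)/2$, that is, $\Lambda/z\le\frac12$. Inserting these in \eqref{eq:avgcorner}, we obtain
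\[
L\ge N\Lambda\qquad\text{and}\qquad
L\ge\frac{\ell\Lambda}z+\frac{1-y}2\ge(\ell+1-y)\frac\Lambda z .
\]
The second bound says that $tL\ge Ns\Lambda$. So the left-hand side of \eqref{eq:goal} is at least $N(2.0645\,s+1.659)\Lambda$.

Finally, the concave function $x\mapsto1-e^{-x}-sx^2/2$ is stationary at $x=z$, where its value is $\Lambda$. Thus $\Lambda$ is its maximum, and \eqref{eq:t3} gives
\[
\Lambda\ge\max_{x>0}\Bigl[0.98428\,x-\Bigl(0.4017+\frac s2\Bigr)x^2\Bigr]
=\frac{0.98428^2}{2s+1.6068}\ge\frac1{2.0645\,s+1.659}.
\]
This proves \eqref{eq:goal}. \hfill\IEEEQED

\section{Conclusion}

The lower bounds of \cite{WSW} follow from two chain-rule inequalities and the entropy bound \eqref{eq:budget}, and their gaps follow from three tangent lines. The constants in Lemma~\ref{lem:tangent} have several digits because the two factors leave little room. As $N\to\infty$, the worst-case ratio $\rho_\ell$ tends to $2.3144\ldots$ when $\ell/N\to4/15$, and the average-case ratio tends to $2.5060\ldots$ when $\ell/N\to0.32$.

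\appendix[Proof of Remark~\ref{rem:phi}]

The functions in \cite{WSW} are
\begin{align*}
\phi(a,\ell)&:=\frac{\frac{a(\ell+1)}{(1-a)\ell}\Bigl(1-\bigl(\frac{\ell+a}{\ell+1}\bigr)^{\ell/a}\Bigr)}{1-(1-a)\sum_{j=0}^{\ell-1}\frac1{\ell-aj}},
&& a\in(0,1),\ \ell\in\mathbb Z^+,\\
\eta(u,v)&:=\frac{(u+v-vy)\Bigl(1-\bigl(1-\frac{vy}{u+v}\bigr)^{1/v}\Bigr)}{y\bigl(1-(1+\frac u2)y\bigr)},
&& u\in(0,1],\ v\in(0,\tfrac12],
\end{align*}
where $y:=(1-v)^{u/v}$. At $a=\ell/N$, the numerator of $\phi$ is $\frac{\ell+1}m\bigl(1-(1-p)^N\bigr)$ and its denominator is $\frac1\ell\sum_{i=1}^\ell\frac i{m+i}$. So \eqref{eq:rho} reads $\rho_\ell=\phi(\ell/N,\ell)$. In the average case, \eqref{eq:U} and \eqref{eq:avgcorner} give $\rho_\ell=\eta(\ell/N,1/N)$. Since $\phi(\frac15,1)=\eta(\frac15,\frac15)=2.3056>2$, the constant $C$ of Lemma~\ref{lem:corner} is at most $\sup\phi$ in the worst case and at most $\sup\eta$ in the average case.

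\begin{thebibliography}{9}

\bibitem{MN}
M.~A. Maddah-Ali and U.~Niesen, ``Fundamental limits of caching,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, pp.~2856--2867, 2014.

\bibitem{NM}
U.~Niesen and M.~A. Maddah-Ali, ``Coded caching with nonuniform demands,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~2, 2017.

\bibitem{GR}
H.~Ghasemi and A.~Ramamoorthy, ``Improved lower bounds for coded caching,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~7, 2017. arXiv:1501.06003.

\bibitem{WLG}
C.-Y. Wang, S.~H. Lim, and M.~Gastpar, ``A new converse bound for coded caching,'' in \emph{Proc. Inf. Theory and Applications Workshop}, 2016. arXiv:1601.05690.

\bibitem{WSW}
C.-Y. Wang, S.~Saeedi~Bidokhti, and M.~Wigger, ``Improved converses and gap results for coded caching,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~11, pp.~7051--7062, 2018. arXiv:1702.04834.

\bibitem{YMA2}
Q.~Yu, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``Characterizing the rate-memory tradeoff in cache networks within a factor of 2,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~1, 2019. arXiv:1702.04563.

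\bibitem{SWY}
S.~Saeedi~Bidokhti, M.~Wigger, and A.~Yener, ``Benefits of cache assignment on degraded broadcast channels,'' 2017. arXiv:1702.08044.

\bibitem{YMA1}
Q.~Yu, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``The exact rate-memory tradeoff for caching with uncoded prefetching,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~2, 2018. arXiv:1609.07817.

\end{thebibliography}
\end{document}
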